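\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\newcommand{\term}[1]{\textit{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle#1, #2\rangle}
\newcommand{\OO}{\mathrm{O}}

\title{Rigidity of Convex Circle Polyhedra\\ and Cauchy's Theorem in Every Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Circle polyhedra on the $2$-sphere correspond to polyhedral cones in Minkowski space $\RR^{3,1}$. Bowers, Bowers and Lutz \cite{BBL} proved their global rigidity under four hypotheses: the polyhedra are proper, triangulated, hyperbolic and strictly convex. We remove the first three altogether. We also replace strict convexity by convexity, provided that no flat edge lies between parabolic faces, and we show that this proviso cannot be omitted. The results follow from a Cauchy rigidity theorem for convex cones in $\RR^4$ that holds for every non-degenerate quadratic form, whatever the causal types of the vertices, edges and faces. Its main ingredient is an arm lemma that refers to neither lengths nor angles.
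\end{abstract}

\section{Introduction}

\paragraph{History and context.}
By the Koebe--Andre'ev--Thurston Theorem \cite{Koe,And,Thu}, a packing of $\mathbb{S}^2$ by circles in the pattern of a triangulation, with prescribed overlap angles of at most $\pi/2$, is unique up to M\"obius transformations. Bowers and Stephenson \cite{BS} asked whether uniqueness persists when one prescribes inversive distances, so that adjacent circles may be disjoint. It does on Euclidean and hyperbolic surfaces \cite{Luo,Xu}, but Ma and Schlenker \cite{MS} found counterexamples on the sphere.

A disk on $\mathbb{S}^2$ is a spacelike ray in $\RR^{3,1}$. A pattern of disks indexed by the vertices of a polyhedral graph, a \term{circle polyhedron}, is thus a polyhedral cone. Projectively it is a polyhedron with vertices outside the Beltrami--Klein model $\mathbb{B}^3\subset\mathbb{RP}^3$ of hyperbolic space. Cauchy's theorem on Euclidean polyhedra suggests that convexity should restore uniqueness.

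Two results confirm this under additional hypotheses. Both require the polyhedra to be \term{hyperbolic}, meaning that all face planes meet $\mathbb{B}^3$, and \term{proper}, meaning that each vertex link truncates to a well-behaved hyperbolic polygon. Bowers, Bowers and Pratt \cite{BBP}, building on the study of hyperideal polyhedra by Bao and Bonahon \cite{BB}, proved rigidity when no two adjacent circles are tangent. Bowers, Bowers and Lutz \cite{BBL} allowed tangencies when the polyhedra are triangulated and strictly convex.

A parallel line of work recovers a polyhedron from its induced metric in the manner of Alexandrov \cite{Ale}. Hodgson and Rivin \cite{HR} treated the de Sitter duals of compact hyperbolic polyhedra. Schlenker \cite{Sch98,Sch01} divided the convex polyhedra of hyperbolic--de Sitter space into three types and described their induced metrics, together with some additional combinatorial data. He obtained existence and uniqueness theorems for two of the types and for a subclass of the third; see also the survey \cite{Fil}. Ideal and hyperideal anti-de Sitter polyhedra are treated in \cite{DMS,CS}. The uniqueness statements in these works overlap with ours on the classes they concern. We do not address existence.

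\paragraph{The questions addressed.}
We show that Cauchy's theorem needs no hypothesis at all on the position of the polyhedron relative to $\mathbb{B}^3$. A convex polyhedron in $\mathbb{RP}^3$ means a $3$-dimensional convex polytope in some affine chart, and hyperbolic isometries act on $\mathbb{RP}^3$ by their projective extensions.

\begin{Theorem}\label{thm:A}
Let $\mathcal{P}$ and $\mathcal{Q}$ be convex polyhedra in $\mathbb{RP}^3$. If a homeomorphism $\partial\mathcal{P}\to\partial\mathcal{Q}$ carries each face onto a face by a hyperbolic isometry, then it is the restriction of a single hyperbolic isometry.
\end{Theorem}

\noindent The vertices may be finite, ideal or hyperideal, and each edge and face may meet, touch or miss the ball. For circle polyhedra we can also allow \term{flat} edges, those whose two faces are coplanar. A face is \term{parabolic} if its circles all pass through one point.

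\begin{Theorem}\label{thm:B}
Let $P$ and $Q$ be convex circle polyhedra with the same combinatorics and orientation and with M\"obius congruent faces. If neither has a flat edge between parabolic faces, then $P$ and $Q$ are M\"obius congruent. In particular, this holds if both are strictly convex, and it holds if both are hyperbolic.
\end{Theorem}

\noindent The main theorem of \cite{BBL} is the case in which $P$ and $Q$ are at once strictly convex, hyperbolic, triangulated and proper. The orientation hypothesis, explicit in \cite{BBP}, only serves to exclude mirror images. The proviso on flat edges cannot be dropped (Section~\ref{sec:consequences}). For triangulations, the inversive distances alone suffice, and they may be arbitrary real numbers.

\begin{Theorem}\label{thm:C}
Two strictly convex circle polyhedra with the same triangulation and the same inversive distances along edges differ by a M\"obius or anti-M\"obius transformation, possibly followed by replacing every disk with its complement.
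\end{Theorem}

All three statements are instances of Theorem~\ref{thm:main}, which holds for a form of any signature and so applies equally in spherical and anti-de Sitter geometry.

\paragraph{Outline of the paper.}
Like \cite{BBP}, we follow Cauchy's plan of labeling edges and counting sign changes. Properness and hyperbolicity were needed there to measure lengths and angles in the links. We use only the difference of the Gram matrices of the two polyhedra, and one fact about it: it pairs every linear dependence of the first polyhedron with every linear dependence of the second to zero.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:links} states our arm lemma and derives the count of sign changes at a vertex. Section~\ref{sec:unique} proves the rigidity theorems. The arm lemma is proved in Section~\ref{sec:arm}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex polyhedra in a quadratic space}

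Throughout, $W$ is a $4$-dimensional real vector space with a non-degenerate symmetric bilinear form $\ip{\cdot}{\cdot}$. Its isometry group is $\OO(W)$, with identity component $\OO_0(W)$. A convex cone is \term{pointed} if it contains no line.

Let $G=(V,E,F)$ be a $3$-connected planar graph. A \term{convex polyhedron} with combinatorics $G$ is a family $P=(p_v)_{v\in V}$ of non-zero vectors with two properties. First, the $p_v$ generate a pointed cone $K_P$ with non-empty interior. Second, in a compact cross-section of $K_P$ the vertices of each face of $G$ are the corners of a convex polygon, and these polygons tile the boundary in the pattern of $G$.

An edge is \term{flat} if its two faces span the same hyperplane. The polyhedron is \term{strictly convex} if no edge is flat, in which case $G$ records the actual faces of $K_P$. A face is \term{degenerate} if the form is degenerate on its span. Once $W$ is oriented, $\partial K_P$ induces an orientation of the sphere $G$, the \term{orientation} of $P$.

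\paragraph{Congruences.}
Let $P=(p_v)$ and $Q=(q_v)$ have combinatorics $G$. They are \term{locally isometric} if, for each face, the assignment $p_v\mapsto q_v$ on its vertices extends to a form-preserving linear isomorphism between the spans. They are \term{locally congruent} if each of these isomorphisms is the restriction of an element of $\OO_0(W)$.

\paragraph{Reflections.}
For $\ip{z}{z}\neq0$ let $\sigma_z$ be the reflection in $z^\perp$. We use two standard facts.
\begin{itemize}
\item[(R1)] An isometry other than the identity that fixes a hyperplane $H$ pointwise is a reflection $\sigma_z$ with $H=z^\perp$. In particular, it has determinant $-1$ and exchanges the sides of $H$.
\item[(R2)] If $\sigma_y\sigma_z\in\OO_0(W)$, then $\ip{y}{y}$ and $\ip{z}{z}$ have the same sign.
\end{itemize}
For (R1), write the isometry as $w\mapsto w+\varphi(w)z$ with $H=\ker\varphi$. Preservation of the form gives $2\ip{z}{\cdot}=-\ip{z}{z}\varphi$. For (R2), note that $\sigma_z$ reverses the orientation of maximal negative definite subspaces exactly when $\ip{z}{z}<0$.

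\subsection{Circle polyhedra}

We use the dictionary of \cite[Section~2]{BBL}. Let $W=\RR^{3,1}$. A vector $p$ with $\ip{p}{p}=1$ represents the disk $\{u\in\mathbb{S}^2:\ip{p}{(u,1)}>0\}$, and the \term{inversive distance} between the disks of $p$ and $q$ is $-\ip{p}{q}$. The group $\OO_0(W)$ is the M\"obius group. The full group $\OO(W)$ is generated by it, an inversion, and the map $-\mathrm{id}$, which complements every disk.

A \term{convex circle polyhedron} is a convex polyhedron in $\RR^{3,1}$ with $\ip{p_v}{p_v}=1$ for all $v$. Local congruence then means that corresponding faces are M\"obius congruent. A face is \term{hyperbolic}, \term{parabolic} or \term{elliptic} according as the form on its span is Lorentzian, degenerate or positive definite.

\subsection{Cauchy's combinatorial lemma}

Call a cyclic sequence of real numbers \term{balanced} if it vanishes identically or, with zeros ignored, changes sign at least four times.

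\begin{Lemma}[Cauchy; see \cite{AZ}]\label{lem:cauchy}
Let a finite graph with at least one edge, and without loops or multiple edges, be embedded in the sphere. If each edge is labeled $+$ or $-$, then around some non-isolated vertex the labels change sign at most twice.
\end{Lemma}

\section{Sign Changes in Links}\label{sec:links}

\subsection{An arm lemma without lengths or angles}

A sequence $e_0,\dots,e_{n-1}$ of $n\geq3$ vectors in a $3$-dimensional space is \term{strictly convex} if the determinants $\det(e_i,e_j,e_k)$, $i<j<k$, are non-zero and of one sign. We always orient the space to make them positive. Equivalently, the vectors generate a pointed cone and, in a cross-section, are the corners of a convex polygon in cyclic order. We freely use the language of this cross-section.

\begin{Definition}
A \term{comparison space} is a real vector space $U$ with a symmetric bilinear form $x\cdot y$, possibly degenerate, and two linear maps $\pi,\pi'$ to $3$-dimensional spaces such that
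\begin{equation}\label{eq:kernels}
a\cdot a'=0\qquad\text{for all } a\in\ker\pi,\ a'\in\ker\pi'.
\end{equation}
A \term{chain} is a sequence $x_0,\dots,x_{n-1}$ in $U$, $n\ge3$, in which each term is orthogonal to itself and to its neighbors. It is a \term{polygon} if also $x_{n-1}\cdot x_0=0$, and then indices are read modulo $n$. It is \term{biconvex} if its images under $\pi$ and $\pi'$ are both strictly convex. Its \term{defects} are the numbers $\delta_i=x_{i-1}\cdot x_{i+1}$.
\end{Definition}

For example, take $U=\RR^3\oplus\RR^3$ with the difference of the two Euclidean forms and the two projections. A chain is then a pair of spherical chains with equal side lengths, and the sign of $\delta_i$ compares their angles at $i$. In that case the next theorem is Cauchy's arm lemma. We postpone its proof to Section~\ref{sec:arm}.

\begin{Theorem}[Arm lemma]\label{thm:arm}
If a biconvex chain $x_0,\dots,x_{n-1}$ in a comparison space has $\delta_1,\dots,\delta_{n-2}>0$, then $x_0\cdot x_{n-1}>0$.
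\end{Theorem}

\noindent Negating the form gives the same statement with all signs reversed.

Write $[abc]=\det(\pi a,\pi b,\pi c)$ and $[abc]'=\det(\pi'a,\pi'b,\pi'c)$, and abbreviate $[x_ix_jx_k]$ to $[i,j,k]$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
[bcd]\,a-[acd]\,b+[abd]\,c-[abc]\,d\in\ker\pi,
\end{equation}
and likewise for $\pi'$. If $a,b,c,d$ is a chain, then \eqref{eq:kernels} applied to these two vectors reads
\begin{multline}\label{eq:four}
\bigl([bcd][abd]'+[abd][bcd]'\bigr)\,a\cdot c+\bigl([acd][abc]'+[abc][acd]'\bigr)\,b\cdot d\\
=\bigl([bcd][abc]'+[abc][bcd]'\bigr)\,a\cdot d.
\end{multline}
This is a polarized form of the equilibrium stress of a convex quadrilateral, from which Connelly \cite{Con} built a proof of the Euclidean arm lemma.

An index $i$ is a \term{corner} of a cyclic sequence $(e_j)$ if $e_{i-1},e_i,e_{i+1}$ are independent, and is \term{flat} otherwise.

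\begin{Lemma}\label{lem:delete}
Consider a polygon with $n\geq4$ and with $[i,j,k],[i,j,k]'\geq0$ for all $i<j<k$. Suppose that $\delta_i=0$ and that $i$ is a corner of both images. Suppose also that each of $i\pm1$ is a corner of at least one image, both before and after $x_i$ is deleted. Then deleting $x_i$ leaves a polygon in which every remaining defect has the sign ($+$, $-$ or $0$) it had before.
\end{Lemma}

\begin{proof}
Apply \eqref{eq:four} to $x_{i-2},x_{i-1},x_i,x_{i+1}$. Here $b\cdot d=0$, and the coefficients of the old defect $a\cdot c$ and the new defect $a\cdot d$ are positive. The index $i+1$ is symmetric, and no other defect changes.
\end{proof}

\begin{Lemma}\label{lem:strict}
The defects of a biconvex polygon are balanced.
\end{Lemma}

\begin{proof}
Suppose they do not all vanish, which forces $n\geq4$. By Lemma~\ref{lem:delete} we may assume that none vanishes. They cannot all have one sign, by Theorem~\ref{thm:arm}. Suppose that $\delta_1,\dots,\delta_k>0>\delta_{k+1},\dots,\delta_n$ with $1\leq k<n$, and put $y=x_0+x_1$ and $z=x_k+x_{k+1}$. Then $y,x_1,\dots,x_k,z$ and $z,x_{k+1},\dots,x_n,y$ are biconvex chains with these same defects. Theorem~\ref{thm:arm} gives both $y\cdot z>0$ and $y\cdot z<0$.
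\end{proof}

\subsection{Wheels and their links}

Give $W\oplus W$ the form
\[
(p,q)\cdot(\tilde p,\tilde q)=\ip{p}{\tilde p}-\ip{q}{\tilde q}.
\]
A \term{wheel} consists of a hub $x=(p,q)$ with $p,q\neq0$ and a cyclic sequence $x_i=(p_i,q_i)$ of length $n\geq3$, such that the form vanishes on the span of $x,x_i,x_{i+1}$ for every $i$. Put $U=x^\perp$, and let $\pi\colon U\to W/\RR p$ and $\pi'\colon U\to W/\RR q$ be induced by the two projections. Modulo $x$, which is orthogonal to all of $U$, the elements of $\ker\pi$ have the form $(0,*)$ and those of $\ker\pi'$ have the form $(*,0)$. So $U$ is a comparison space, even when $p$ and $q$ are null, and $(x_i)$ is a polygon in it. Its two images are the \term{links} of the wheel.

For strictly convex polyhedra, Lemma~\ref{lem:strict} is all we need. The rest of this section deals with flat edges.

A cyclic sequence \term{bounds} a closed convex cone $C\neq\RR^3$ with non-empty interior if consecutive vectors are independent and the sectors they span tile $\partial C$. Such a sequence is a limit of strictly convex ones: write $C$ as the epigraph of a sublinear function $h$ on $\RR^2$, and replace $h(u)$ by $h(u)+\varepsilon|u|$. The same is then true of its subsequences.

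\begin{Lemma}\label{lem:wheel}
Every wheel has the following properties.
\begin{enumerate}
\item[{\em(i)}] If $\delta_i=0$, then $i$ is a corner of both links or of neither.
\item[{\em(ii)}] Suppose that both links bound cones, that $i$ is flat in both, and that $p,p_{i-1},p_i$ span a non-degenerate hyperplane. Then $\delta_i=0$, and $x_{i+1}=\alpha x_i-\beta x_{i-1}+\lambda x$ with $\beta>0$.
\item[{\em(iii)}] If the first link bounds a pointed cone, then the map
\[
\mu\colon W^n\to\RR^{3n},\qquad (p_i)\mapsto\bigl(\ip{p}{p_i},\ip{p_i}{p_i},\ip{p_i}{p_{i+1}}\bigr)_i,
\]
is a submersion at $(p_i)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The quadruples $p,p_{i-1},p_i,p_{i+1}$ and $q,q_{i-1},q_i,q_{i+1}$ have the same Gram matrix. A quadruple in $W$ is independent exactly when its Gram matrix is invertible.

(ii) The two sectors at $i$ do not overlap, so $\ker\pi$ contains a vector $a=x_{i+1}-\alpha x_i+\beta x_{i-1}$ with $\beta>0$. There is a similar vector $a'\in\ker\pi'$, and $0=a\cdot a'=(\beta+\beta')\delta_i$. Write $a=\lambda x+(0,z)$. Then $z$ lies in the span of $q,q_{i-1},q_i$ and is orthogonal to it. This span is non-degenerate, so $z=0$.

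(iii) A linear relation among the differentials of the components of $\mu$ amounts to equations $\lambda_ip+\kappa_ip_i+\omega_{i-1}p_{i-1}+\omega_ip_{i+1}=0$, one for each $i$. The link has a corner, and there all four coefficients vanish. Whenever $\omega_{i-1}=0$, the independence of $p,p_i,p_{i+1}$ gives $\lambda_i=\kappa_i=\omega_i=0$. So the relation is trivial.
\end{proof}

The next two proofs perturb a pair of configurations while keeping their measurements equal, a device used in \cite{BBL} to remove tangencies.

\begin{Lemma}\label{lem:limit}
If one link of a wheel is strictly convex and the other is a limit of strictly convex sequences, then the defects are balanced.
\end{Lemma}

\begin{proof}
Say the first link is strictly convex, and suppose the defects do not all vanish. By Lemmas~\ref{lem:wheel}(i) and \ref{lem:delete} we may assume that none vanishes. Perturb the $q_i$ to make the second link strictly convex. By Lemma~\ref{lem:wheel}(iii), a small perturbation of the $p_i$ makes the configuration a wheel again. It is biconvex and its defects have kept their signs, so Lemma~\ref{lem:strict} applies.
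\end{proof}

\begin{Lemma}\label{lem:weak}
Suppose that both links of a wheel bound cones and that the first cone is pointed. Suppose that $p,p_{i-1},p_i$ span a non-degenerate hyperplane for each flat index $i$ of the first link. Then the defects are balanced.
\end{Lemma}

\begin{proof}
Take a counterexample with $n$ minimal. Then $n\geq4$.

\textbf{No index is flat in both links.} Otherwise Lemma~\ref{lem:wheel}(ii) applies at some $i$, and $\alpha>0$ because the first cone is pointed. Modulo $x$, the vector $x_i$ is then a positive combination of its neighbors. Deleting it preserves the hypotheses and the signs of the other defects, contrary to minimality.

\textbf{No defect vanishes.} Suppose $\delta_i=0$. Then $i$ is a corner of both links. Delete $x_i$, which cuts each cone along the plane through the images of $x_{i\pm1}$. For each link there are two possibilities. Either the remaining vectors bound the cut cone, with corners at $i\pm1$, or they all lie in the cutting plane and we say that the link collapses. If neither link collapses, Lemma~\ref{lem:delete} produces a smaller counterexample. If one collapses, then every index other than $i,i\pm1$ is flat in it, and so is a corner of the other link. That link therefore does not collapse, and after the deletion it has only corners and is strictly convex. Now Lemmas~\ref{lem:delete} and \ref{lem:limit} show that the defects were balanced.

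\textbf{Bending the first link.} Rescale the $x_i$ so that the first link lies in a cross-section of its cone. On each side of this convex polygon that carries flat indices, choose a strictly concave function $h$ vanishing at the two corners. Let $N\in W$ be normal to the hyperplane of that side. By non-degeneracy $N$ is transverse to the hyperplane, and we take it to point outward. Put $\dot p_i=h(\pi x_i)N$ at flat indices and $\dot p_i=0$ at corners. Each $\dot p_i$ is orthogonal to $p,p_{i-1},p_i,p_{i+1}$, so by Lemma~\ref{lem:wheel}(iii) the vector $(\dot p_i)$ is tangent to a curve in a fiber of $\mu$. By strict concavity, $[i-1,i,i+1]$ has positive derivative along this curve at each flat index. For small positive times the first link is thus a simple polygon turning strictly left at every vertex, and so is strictly convex. The defects have kept their signs, and Lemma~\ref{lem:limit} gives a contradiction.
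\end{proof}

\section{Uniqueness of Convex Polyhedra}\label{sec:unique}

\subsection{The main theorem}

\begin{Theorem}\label{thm:main}
Let $P=(p_v)$ and $Q=(q_v)$ be convex polyhedra in $W$ with the same combinatorics. Assume that either
\begin{enumerate}
\item[{\em(a)}] they are strictly convex and locally isometric, or
\item[{\em(b)}] they are locally congruent, and neither has a flat edge between degenerate faces.
\end{enumerate}
Then some $g\in\OO(W)$ satisfies $gp_v=q_v$ for all $v$. If $P$ and $Q$ are locally congruent and have the same orientation, then $g\in\OO_0(W)$.
\end{Theorem}

\begin{proof}
Put $x_v=(p_v,q_v)$. For each face, the vectors $x_v$ of its vertices span a $3$-dimensional subspace of $W\oplus W$ on which the form vanishes, namely the graph of the face isometry.

\paragraph{Sketch of proof.}
We label edges by signs of defects. The labels are balanced at every vertex, except where a labeled line passes straight through. Cauchy's lemma then shows that all labels vanish, and the face isometries assemble into one. The treatment of vertices that are not extreme is modeled on Alexandrov's \cite{Ale}.

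\paragraph{The labels.}
Let $vw$ be an edge with faces $f$ and $\tilde f$. Choose vertices $k$ of $f$ and $l$ of $\tilde f$ other than $v,w$, and label the edge with the sign of $x_k\cdot x_l$. Another choice of $k$ replaces $x_k$ by $\alpha x_v+\beta x_w+\gamma x_k$ with $\gamma>0$, and similarly for $l$, so the label is well defined.

The neighbors of a vertex $v$ form a wheel with hub $x_v$, and the labels around $v$ are the signs of its defects. Its links bound the images of $K_P$ and $K_Q$ in $W/\RR p_v$ and $W/\RR q_v$. In case (a) the labels around $v$ are balanced by Lemma~\ref{lem:strict}. In case (b) they are balanced by Lemma~\ref{lem:weak} whenever one of the two image cones is pointed.

\paragraph{Edges that are flat on one side only.}
Assume (b), and let $vw$ be flat in $Q$ but not in $P$. Let $N$ be normal to the hyperplane $H$ of $f$ in $P$. We claim that the label of $vw$ is the sign of $\ip{N}{N}$.

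After moving $Q$ by an element of $\OO_0(W)$, we may assume that $P$ and $Q$ agree on $f$. Then $q_l=\alpha p_v+\beta p_w-\gamma p_k$ with $\gamma>0$. The vector $z=p_l-q_l$ is orthogonal to $p_v$ and $p_w$, and $\ip{p_l}{p_l}=\ip{q_l}{q_l}$ gives
\[
\ip{z}{z}=-2\ip{z}{q_l}=2\gamma\ip{z}{p_k}=2\gamma\,x_k\cdot x_l.
\]
This is non-zero by Lemma~\ref{lem:wheel}(i), and $\sigma_zq_l=p_l$. Let $\tilde g\in\OO_0(W)$ be the congruence of the face $\tilde f$. Then $\tilde g\sigma_z$ has determinant $-1$ and fixes $p_v,p_w,q_l$, which span $H$. So $\tilde g\sigma_z=\sigma_N$ by (R1), and (R2) proves the claim.

Exchanging $P$ and $Q$ negates all labels. An edge that is flat only in $P$ therefore has the label of $-\ip{N}{N}$. Note that the sign of $\ip{N}{N}$ depends only on the signature of the face. It is thus the same in $P$ and in $Q$, and it does not change across an edge that is flat in either.

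\paragraph{Vertices that are extreme in neither cone.}
Assume (b), and suppose that neither image cone at $v$ is pointed. Each is a half-space or a wedge, so each link has either no corners or exactly two, at opposite rays. Every face at $v$ is then adjacent to a flat edge and is non-degenerate. By Lemma~\ref{lem:wheel}(ii), indices that are flat in both links have label $0$. If there are no corners, all labels at $v$ vanish. Otherwise we may assume that the first link has corners $i$ and $j$. They divide the other indices into two non-empty arcs.

Suppose that each arc contains a corner of the second link. Then every edge at $v$ is flat in $P$ or in $Q$, and the corners of the two links alternate. By the preceding step the four non-zero labels alternate, so they are balanced.

Suppose instead that one arc contains no corner of the second link. By Lemma~\ref{lem:wheel}(ii), the face isometries along this arc are a single linear map, so the second link also has opposite rays at $i$ and $j$. Hence it has no corners other than possibly $i$ and $j$, and the face isometries along the other arc are a single linear map too. Modulo $x_v$ and $x_i$, the vectors of one arc are then positive multiples of $x_{i+1}$, and those of the other are positive multiples of $x_{i-1}$. So $\delta_i$ and $\delta_j$ have the same sign, and all other defects vanish. In this case call $v$ \term{straight}.

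\paragraph{All labels vanish.}
Suppose not, and draw the edges with non-zero labels on the boundary of a cross-section of $K_P$. At a straight vertex of this graph, two collinear edges with the same label meet, and we merge them. The edges of the resulting graph are line segments, so it has no loops or multiple edges. The labels change sign at least four times around each of its vertices, contradicting Lemma~\ref{lem:cauchy}.

\paragraph{Mapping $P$ to $Q$.}
By Lemma~\ref{lem:wheel}(i), $P$ and $Q$ now have the same flat edges. Say that $g\in\OO(W)$ \term{fits} a face if $gp_v=q_v$ at its vertices and $g$ takes the side of its hyperplane containing $K_P$ to the side containing $K_Q$. By (R1), at most one isometry fits a given face.

If $vw$ is not flat, then $p_v,p_w,p_k,p_l$ and $q_v,q_w,q_k,q_l$ are bases with the same Gram matrix. The isometry between them fits both $f$ and $\tilde f$. If $vw$ is flat, then by Lemma~\ref{lem:wheel}(ii) an isometry that fits $f$ also fits $\tilde f$. Some edge is not flat and the dual graph is connected, so one isometry $g$ fits every face.

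Finally, if the orientations agree, then $\det g=1$. If $g_f\in\OO_0(W)$ is the congruence of some face, then $g_f^{-1}g$ fixes a hyperplane pointwise, and (R1) gives $g=g_f$.
\end{proof}

\subsection{Consequences and sharpness}\label{sec:consequences}

Theorem~\ref{thm:B} is case (b) for $W=\RR^{3,1}$. Theorem~\ref{thm:C} follows from case (a): the three vertices of a face are independent, so equal inversive distances make the polyhedra locally isometric.

For Theorem~\ref{thm:A}, lift $\mathcal{P}$ and $\mathcal{Q}$ to pointed cones in $\RR^{3,1}$, and lift each face isometry to the element $g_f\in\OO(3,1)$ that takes facet to facet. On the $2$-plane of an edge, the two adjacent maps $g_f$ differ by a positive factor. This factor is $1$, since the Lorentz form vanishes on no $2$-plane. Choose generators $p_v$ of the first cone. Then $q_v=g_fp_v$ does not depend on the face $f$ at $v$, and case (a) applies.

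\paragraph{Delaunay packings.}
Consider an inversive distance circle packing of $\mathbb{S}^2$, that is, disks of radii $r_v$ whose centers $c_v$ are the vertices of a geodesic triangulation by convex triangles. Let $h\colon\RR^3\to\RR$ be linear on the cone over each triangle, with $h(c_v)=\cos r_v$. Call the packing \term{strictly Delaunay} if $h$ has a strictly convex crease along each edge. This is the strict form of the weighted Delaunay condition. For pairwise disjoint disks the following uniqueness statement is known \cite{BL}.

\begin{Corollary}
Two strictly Delaunay packings of $\mathbb{S}^2$ with radii at most $\pi/2$, the same oriented triangulation and the same inversive distances are M\"obius congruent.
\end{Corollary}

\begin{proof}
The function $h$ is convex. Its epigraph is the cone of a strictly convex circle polyhedron with vertices $(c_v,\cos r_v)/\sin r_v$. Since $h\geq0$, this cone contains future timelike vectors and no past ones. The isometry given by Theorem~\ref{thm:main}(a) therefore preserves the direction of time as well as orientation.
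\end{proof}

\paragraph{A flexible convex circle polyhedron.}
Let $\nu$ be a null vector representing $\infty\in\widehat{\mathbb{C}}$, so that unit vectors in $\nu^\perp$ represent half-planes. Choose a basis $p_1,p_2,p_3$ of $\nu^\perp$ consisting of unit vectors, and a unit vector $p_0$ interior to their cone, with no two of the four boundary lines parallel. Choose a unit vector $p_4\notin\nu^\perp$. These five disks form a convex triangulated circle polyhedron: a tetrahedron with one parabolic face subdivided into three.

Replacing $p_0$ by $p_0+t\nu$ for small $t$ preserves convexity and translates one line. Each face containing $p_0$ changes by a dilation about the intersection of its other two lines, so all faces stay M\"obius congruent. But $\ip{p_0+t\nu}{p_4}$ varies with $t$. Thus Theorem~\ref{thm:B} fails without its proviso.

\section{The Arm Lemma Revisited}\label{sec:arm}

Classical proofs of the arm lemma open one angle at a time. We instead prolong the two end sides of a shorter chain, which changes no defect. In a minimal counterexample, the inequalities obtained in this way divide the sides into two types, and we show that no distribution of types is possible.

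\subsection{Prolonging sides}

Let $x_0,\dots,x_{n-1}$ be a biconvex polygon, and let $\ell_i$ denote the side $x_ix_{i+1}$. Ranges of indices are read cyclically. For disjoint sides $\ell_i$ and $\ell_j$, that is, for $j=i+2,\dots,i-2$, put
\[
s_{ij}=\frac{[j,j+1,i+1]}{[j,j+1,i]}>0,\qquad
k_{ij}=\frac{[i,i+1,j]}{[i,j,j+1]}>0,\qquad
X_{ij}=x_{i+1}-s_{ij}x_i.
\]
Define $s'_{ij},k'_{ij},X'_{ij}$ in the same way using $\pi'$. The point $\pi X_{ij}$ is where the prolongation of $\ell_i$ beyond $x_{i+1}$ meets the line of $\ell_j$.

\begin{Lemma}\label{lem:prolong}
For disjoint sides $\ell_i$ and $\ell_j$ the following hold, as do the analogues of {\em(i)} and {\em(ii)} for $\pi'$.
\begin{enumerate}
\item[{\em(i)}] $s_{i,i+2}<s_{i,i+3}<\dots<s_{i,i-2}$.
\item[{\em(ii)}] The sequence $x_{j+1},\dots,x_i,X_{ij}$ has strictly convex image under $\pi$. For $0\leq s<s_{ij}$ and $0\leq t<1/s_{ji}$, so does
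\begin{equation}\label{eq:prolonged}
x_j-tx_{j+1},\ x_{j+1},\ \dots,\ x_i,\ x_{i+1}-sx_i.
\end{equation}
\item[{\em(iii)}] $k'_{ij}\,X_{ij}\cdot X'_{ji}+k_{ij}\,X'_{ij}\cdot X_{ji}=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statement (i) follows from the Pl\"ucker relation, which gives
\[
s_{ij}-s_{i,j-1}=\frac{[j-1,j,j+1]\,[i,i+1,j]}{[j,j+1,i]\,[j-1,j,i]}>0.
\]
By \eqref{eq:cramer} we have $X_{ij}+k_{ij}X_{ji}\in\ker\pi$ and $X'_{ij}+k'_{ij}X'_{ji}\in\ker\pi'$. The form vanishes on the span of each side, so \eqref{eq:kernels} gives (iii).

The point $\pi X_{ij}$ lies on the lines of $\ell_i$ and $\ell_j$. By (i) it lies strictly on the inner side of $\ell_{j+1},\dots,\ell_{i-2}$, and it clearly lies strictly on the inner side of $\ell_{i-1}$. This proves the first part of (ii). Since $\pi X_{ij}$ is a positive multiple of $\pi(x_j-x_{j+1}/s_{ji})$, the two ends of \eqref{eq:prolonged} project to interior points of the two sides at the corner $\pi X_{ij}$. So \eqref{eq:prolonged} is obtained by truncating that corner.
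\end{proof}

\subsection{Proof of Theorem~\ref{thm:arm}}

\begin{proof}
We use induction on $n$. The case $n=3$ is trivial, and the case $n=4$ is \eqref{eq:four}. Let $n\geq5$, write $d_{ij}=x_i\cdot x_j$, and suppose that $d_{0,n-1}\leq0$. By induction, $d_{ij}>0$ for $2\leq j-i\leq n-2$. Replace $x_{n-1}$ by $x_{n-1}+tx_{n-2}$, with $t\geq0$ chosen to make $d_{0,n-1}=0$. We obtain a biconvex polygon with
\[
d_{ij}>0\quad\text{whenever $i$ and $j$ are distinct and not adjacent modulo $n$}.
\]
This situation is invariant under cyclic shifts and under exchanging $\pi$ and $\pi'$. We show that it is impossible.

\paragraph{The two types of sides.}
Let $j=i+3,\dots,i-2$. Then \eqref{eq:prolonged} is a chain with fewer than $n$ terms and with the positive defects $\delta_{j+1},\dots,\delta_i$. By Lemma~\ref{lem:prolong}(ii), induction and continuity,
\begin{equation}\label{eq:key}
(x_{i+1}-sx_i)\cdot(x_j-tx_{j+1})\geq0
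\quad\text{for } 0\leq s\leq\min(s_{ij},s'_{ij}),\ \ 0\leq t\leq\frac{1}{\max(s_{ji},s'_{ji})}.
\end{equation}
Put $r_{ij}=d_{i+1,j}/d_{ij}$. Use \eqref{eq:key} once with $t=0$, and once for the pair $(j-1,i)$ with $s=0$. This gives
\[
\min(s_{ij},s'_{ij})\leq r_{ij}\leq\max(s_{i,j-1},s'_{i,j-1}).
\]
If $s_{i,j-1}\leq s'_{i,j-1}$, then the right side is less than $s'_{ij}$ by Lemma~\ref{lem:prolong}(i), and so $s_{ij}<s'_{ij}$. Starting from $j=i+3$, we conclude that each side $\ell_i$ satisfies either
\begin{equation}\label{eq:type}
s_{i,j-1}<s_{ij}\leq r_{ij}\leq s'_{i,j-1}<s'_{ij}\qquad\text{for all } j=i+3,\dots,i-2,
\end{equation}
or the same inequalities with $s$ and $s'$ exchanged. We say that $\ell_i$ has the \term{first} or the \term{second type} accordingly.

\paragraph{The sides $\ell_i$ and $\ell_{i+2}$ have the same type.}
Otherwise we may assume that $\ell_0$ has the first type and $\ell_2$ the second. Then $s_{02}<r_{03}=d_{13}/d_{03}$ and $s_{20}>r_{20}=d_{03}/d_{02}$. Now
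\begin{equation}\label{eq:near}
\begin{aligned}
X_{02}\cdot X'_{20}&=(d_{13}-s_{02}d_{03})+s_{02}s'_{20}d_{02},\\
X'_{02}\cdot X_{20}&=d_{13}+s'_{02}(s_{20}d_{02}-d_{03}).
\end{aligned}
\end{equation}
Both expressions are positive, contradicting Lemma~\ref{lem:prolong}(iii). From now on we assume, as we may, that $\ell_0,\ell_2,\ell_4,\dots$ have the first type.

\paragraph{The case $n=5$.}
Here every side has the first type. So $s_{02}<r_{03}$ and $s'_{20}>r_{20}$, and \eqref{eq:near} gives
\[
X_{02}\cdot X'_{20}>s_{02}d_{03},\qquad X'_{02}\cdot X_{20}>-s'_{02}d_{03}.
\]
Lemma~\ref{lem:prolong}(iii) yields $k_{02}/s_{02}>k'_{02}/s'_{02}$, that is,
\[
\frac{[0,1,2]}{[1,2,3]}>\frac{[0,1,2]'}{[1,2,3]'}.
\]
The product of the five cyclic shifts of this inequality reads $1>1$.

\paragraph{The case $n\geq7$.}
Here \eqref{eq:key} applies to both pairs $(0,4)$ and $(4,0)$. Since $s_{04}<s'_{04}$ and $s_{40}<s'_{40}$, the largest allowed values of $s$ and $t$ give $X_{04}\cdot X'_{40}\leq0$ and $X_{40}\cdot X'_{04}\leq0$. By Lemma~\ref{lem:prolong}(iii) both vanish. With $X=X_{04}$ and $Y=x_4-x_5/s'_{40}$, it follows that
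\[
X,\ Y,\ x_5,\ \dots,\ x_{n-1},\ x_0
\]
is a polygon with $n-2$ terms. Its two new defects $X\cdot x_5$ and $x_0\cdot Y$ are positive, because $s_{04}<r_{05}$ and $r_{40}<s'_{40}$ by \eqref{eq:type}. Its other defects are unchanged. By Lemma~\ref{lem:prolong}(ii) it fails to be biconvex in only two places: under $\pi$ the point $Y$ is interior to the side $Xx_5$, and under $\pi'$ the point $X$ is interior to the side $x_0Y$.

For small $\varepsilon>0$, replace $Y$ and $x_5$ by
\[
\tilde Y=Y-\varepsilon X\quad\text{and}\quad x_5+\eta x_6,\qquad\text{where }
\eta=\frac{\varepsilon\,X\cdot x_5}{Y\cdot x_6-\varepsilon\,X\cdot x_6}>0.
\]
These two vectors are orthogonal, so we still have a polygon. Under $\pi$ the corner $x_5$ has been truncated, and the image is now strictly convex. Under $\pi'$ the point $X$ is still interior to a side, and all other points are still corners. Next replace $X$ and $x_0$ in the same way by $X-\varepsilon'\tilde Y$ and $x_0+\eta'x_{n-1}$, with $\varepsilon'$ much smaller than $\varepsilon$. The result is a biconvex polygon with $n-2$ terms and positive defects. Its first and last terms are orthogonal, contrary to the induction hypothesis.

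\paragraph{The case $n=6$: reduction to a triangle.}
Put $y_1=X_{02}$, $y_3=X_{24}$ and $y_5=X_{40}$. We have $y_1\cdot x_2<0$ and $y_1\cdot x_5>0$, and \eqref{eq:type} gives $y_1\cdot x_3>0$ and $y_1\cdot x_4>0$. So there is a vector $y_2=x_2+tx_3$ with $t>0$ that is orthogonal to $y_1$. Define $y_4$ and $y_0$ by shifting indices by $2$.

Then $y_0,\dots,y_5$ is a polygon, and its non-adjacent terms have positive products. Indeed, $y_1\cdot y_3=y_1\cdot x_3-s_{24}\,y_1\cdot x_2>0$, while $y_1\cdot y_4>0$ and $y_2\cdot y_4>0$ are immediate. In each image the lines of $\ell_0,\ell_2,\ell_4$ bound a triangle. Under $\pi$, the odd $y_i$ are its corners and the even $y_i$ are interior to its sides. Under $\pi'$, since $s_{i,i+2}<s'_{i,i+2}$ for even $i$, the six points lie in order, two in the interior of each side. They form a strictly convex hexagon.

Rename the odd terms $u_0,u_1,u_2$ in cyclic order, and let $w_k$ be the term between $u_{k+1}$ and $u_{k+2}$, with indices modulo $3$. After positive rescaling, $u_k\cdot u_l=1$ for $k\neq l$, and there are positive numbers $\alpha_k,\beta_k,A_k,B_k$ with
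\[
a_k=w_k-\alpha_ku_{k+1}-\beta_ku_{k+2}\in\ker\pi,\qquad
a'_k=w_k-A_ku_{k+1}-B_ku_{k+2}+u_k\in\ker\pi'.
\]
Since $[w_k\,u_{k+2}\,w_{k+1}]'=(A_kB_{k+1}-1)[u_0u_1u_2]'$, strict convexity gives
\begin{equation}\label{eq:AB}
A_kB_{k+1}>1.
\end{equation}

\paragraph{The case $n=6$: two opposite inequalities.}
Put $c_k=u_k\cdot w_k>0$. The equation $a_k\cdot a'_k=0$ reads
\begin{equation}\label{eq:diag}
(A_k-1)\beta_k+(B_k-1)\alpha_k=-c_k<0.
\end{equation}
If some $B_k<1$, then $A_{k-1}>1$ by \eqref{eq:AB}, and so $B_{k-1}<1$ by \eqref{eq:diag}. In that case $B_k<1<A_k$ for all $k$. Otherwise the same two relations give $A_k<1<B_k$ for all $k$. Reversing the cyclic order of the hexagon exchanges these alternatives, so assume the first. By \eqref{eq:AB}, $A_k-1>1/B_{k+1}-1>1-B_{k+1}$. Then \eqref{eq:diag} gives $0<(1-B_{k+1})\beta_k<(1-B_k)\alpha_k$, and multiplying over $k$ yields
\begin{equation}\label{eq:product}
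\beta_0\beta_1\beta_2<\alpha_0\alpha_1\alpha_2.
\end{equation}

Now put $m_k=c_k-A_k-B_k$. Expand $a_k\cdot a'_{k+1}=0$ and $a_{k+1}\cdot a'_k=0$, using \eqref{eq:diag} to eliminate $c_{k+1}$ from the second equation. We find
\begin{align*}
w_k\cdot w_{k+1}&=\alpha_km_{k+1}+B_{k+1}c_k+(1-B_{k+1})\beta_k,\\
w_k\cdot w_{k+1}&=\beta_{k+1}m_k-A_k(A_{k+1}-1)\beta_{k+1}-(A_kB_{k+1}-1)\alpha_{k+1}.
\end{align*}
Hence $\alpha_km_{k+1}<w_k\cdot w_{k+1}<\beta_{k+1}m_k$. The middle term is positive, so every $m_k$ is positive. Multiplying over $k$ gives $\alpha_0\alpha_1\alpha_2<\beta_0\beta_1\beta_2$, contradicting \eqref{eq:product}.
\end{proof}

\subsection{A conjecture}

The flexible example of Section~\ref{sec:consequences} has a vertex that is not extreme in its cone. We expect this to be the only way in which flat parabolic edges can destroy rigidity, but our argument does not prove it.
\vskip6pt
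\noindent\textbf{Conjecture.} Theorem~\ref{thm:B} holds without the proviso on flat edges if every vertex spans an extreme ray of both $K_P$ and $K_Q$.

\end{document}
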